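\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cV{\mathcal V}
\newcommand\cX{\mathcal X}
\newcommand\h{\mathfrak h}
\newcommand\z{\mathfrak z}
\newcommand\bd{\mathbf d}
\newcommand\To{\longrightarrow}
\newcommand\Bun{\operatorname{Bun}}
\newcommand\Higgs{\operatorname{Higgs}}
\newcommand\Pic{\operatorname{Pic}}
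\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\End{\operatorname{End}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\Fl{\operatorname{Fl}}
\newcommand\sing{\operatorname{SS}}
\newcommand\tr{\operatorname{tr}}
\newcommand\pr{\operatorname{pr}}
\newcommand\coker{\operatorname{coker}}
\newcommand\muhom{\mu\mathit{hom}}

\title[Multiplicities and monodromy]{Multiplicities and monodromy on the global nilpotent cone: hook case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}\noindent
The zero fibre of the Hitchin map of a curve is non-reduced. We give a formula, in every rank and degree, for the multiplicity of each component whose general Higgs field has constant Jordan type $(k,1,\ldots,1)$. The component need not be very stable. The answer is the signed \emph{topological} Euler characteristic of a space of flags of subsheaves.

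We deduce this from a result about arbitrary sheaves with nilpotent singular support: along such a component their vanishing cycles have only one monodromy eigenvalue, an explicit sign. In rank 3 this determines the eigenvalues on the vanishing cycles of Hecke eigensheaves along every component of the wobbly divisor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $C$ is a smooth connected complex projective curve of genus $g\ge2$ with canonical bundle $K$. We write $\Bun$ for the stack of vector bundles on $C$ of rank $n\ge2$ and degree $d$.

\subsection{The nilpotent cone}
A cotangent vector to $\Bun$ at $E$ is a Higgs field $\phi\colon E\to E\otimes K$. Its characteristic polynomial defines the Hitchin map
\begin{equation}\label{hitchin}
\Higgs\ =\ T^*\!\Bun\ \To\ \bigoplus_{i=1}^nH^0(K^i).
\end{equation}
The scheme theoretic fibre over $0$ is the \emph{global nilpotent cone} $\cN$. It is Lagrangian \cite{La2}, and its irreducible components $\Lambda$ are labelled by the ranks and degrees of the bundles
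$$
G_j\ =\ \ker\phi^j/\ker\phi^{j-1}
$$
at their general points \cite{Bo}. We attach two integers to $\Lambda$: its multiplicity $m(\Lambda)$ in $\cN$, and
\begin{equation}\label{fdef}
f(\Lambda)\ :=\ \sum_{i<j}\chi(G_i,G_j).
\end{equation}

\subsection{Multiplicities}
Finding the $m(\Lambda)$ is an open problem. For the zero section the answer is $\prod_{i=2}^ni^{(2i-1)(g-1)}$ \cite{BNR, La1}, and for rank 2 see \cite{Hi}. Hausel and Hitchin \cite{HH} give a product formula for every \emph{very stable} component, meaning one with a $\C^*$-fixed point whose upward flow contains no other nilpotent Higgs bundle. They also show that in rank 3 there are already \emph{wobbly} components, where their formula does not even give an integer.

Much less is known about these. Bai and Fang \cite{BF} prove non-reducedness results, and Minets and \v Zivanovi\'c \cite{MZ} study the discrepancy with the product formula. Wobbly multiplicities in rank 3 are computed in the recent preprint \cite{CC}.

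Our results concern the following two kinds of component.
\begin{enumerate}
\item[(H)] \emph{Hook components}. For some $2\le k\le n$, the general Higgs field in $\Lambda$ has Jordan type $(k,1^{n-k})$ at every point of $C$.
\item[(R)] \emph{Stable regular components}. The general point of $\Lambda$ is a stable Higgs bundle with $\phi^{n-1}\ne0$.
\end{enumerate}
Components (R) are very stable \cite{HH}, and we include them only for completeness. The new case is (H), where we assume no stability. For $n\ge3$ it includes every component whose general Higgs field has rank one. In rank 3 the two cases cover all components which meet the stable locus, apart from the zero section.

For $\bd=(d_1,\ldots,d_n)\in\Z^n$, let $\Fl_\bd(E,\phi)$ be the projective scheme of flags of \emph{subsheaves}
\begin{equation}\label{flags}
0=E_0\subset E_1\subset\cdots\subset E_n=E,\qquad\phi(E_i)\subset E_{i-1}\otimes K,
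\end{equation}
in which $E_i/E_{i-1}$ has rank 1 and degree $d_i$. The quotients may have torsion.

\begin{thm}\label{mult}
Let $(E,\phi)$ be a general point of a component $\Lambda$ of type \textup{(H)} or \textup{(R)}. Set $\sigma=(-1)^{f(\Lambda)+(n-1)d+\binom n2(g-1)}$. Then the integers $\sigma\,e(\Fl_\bd(E,\phi))$ are nonnegative, all but finitely many of them vanish, and
$$
m(\Lambda)\ =\ \sigma\sum_{\bd}e\big(\Fl_\bd(E,\phi)\big).
$$
\end{thm}

The right hand side uses neither the scheme structure of $\Fl_\bd$ nor any knowledge of the other components of $\cN$. Counting flags by Euler characteristic is how Lusztig builds semicanonical bases \cite{Lu2}, and the Theorem is an instance, for curves, of the comparison between such counts and Lagrangian cycles proposed in \cite{Lu1}. For elliptic curves the corresponding cycles are studied by Hennecart \cite{He}.

\subsection{Monodromy}
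Let $\cF$ be a constructible complex on $\Bun$ with singular support $\sing(\cF)\subset\cN$. The main examples are Laumon's Eisenstein sheaves \cite{La3} and Hecke eigensheaves \cite{AG+}.

Pull everything back to a smooth chart $U\to\Bun$. A \emph{test function} at a general point $(x,\phi)$ of $\Lambda$ is a regular function $\psi$ defined near $x\in U$, with $\psi(x)=0$ and $d\psi_x=\phi$, such that the graph of $d\psi$ is transverse to $\Lambda$ at $(x,\phi)$. We get a complex $\Phi_\psi(\cF)_x$ of vanishing cycles, with a monodromy operator.

\begin{thm}\label{mono}
Let $\Lambda$ be of type \textup{(H)} or \textup{(R)}, and let $\psi$ be a test function at a general point of $\Lambda$. If $\sing(\cF)\subset\cN$ then every eigenvalue of the monodromy on the cohomology of $\Phi_\psi(\cF)_x$ equals $(-1)^{\dim U+f(\Lambda)}$.
\end{thm}

\subsection{The wobbly divisor}
A stable bundle is wobbly if it has a nonzero nilpotent Higgs field. Away from such bundles a Hecke eigensheaf is a local system. Donagi and Pantev propose to construct it by nonabelian Hodge theory, which requires parabolic weights along the wobbly divisor. These record the eigenvalues of the local monodromy. The programme has been carried out in rank 2 examples \cite{DP, DPS}.

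\begin{cor}\label{wobbly}
Let $\Delta$ be a prime divisor in the stable locus of $\Bun$ whose conormal variety $\Lambda$ is a component of type \textup{(H)} or \textup{(R)}. When $n=3$ this holds for every component of the wobbly divisor. Let $\cF$ be a perverse sheaf with $\sing(\cF)\subset\cN$, and let $T$ be the monodromy around $\Delta$ of its generic local system.
\begin{itemize}
\item If $f(\Lambda)$ is odd then $T$ is unipotent.
\item If $f(\Lambda)$ is even then $T$ is the direct sum of an identity matrix and a matrix whose only eigenvalue is $-1$. The size of the latter is the multiplicity of $\Lambda$ in the characteristic cycle of $\cF$.
\end{itemize}
\end{cor}

\subsection{The method}
Deforming the spectral curve $nC\subset T^*C$ to a union of $n$ sections expresses any $m(\Lambda)$ as the Euler characteristic of vanishing cycles supported on the spaces $\Fl_\bd$. This step is a cycle version of the link between Eisenstein series and eigensheaves \cite{La3}, and we claim no novelty for it. By a theorem of A'Campo \cite{AC}, the \emph{trace of monodromy} on these vanishing cycles is $e(\Fl_\bd)$. So Theorem \ref{mult} follows from Theorem \ref{mono}.

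Up to a sign, the monodromy is transport around the loop $(E,t\phi)$, $t\in\C^*$. In the very stable case we can shrink this loop to a fixed point. In the wobbly case the other components of $\cN$ get in the way. Instead we move the loop through a sequence of Fourier transforms, each of which lowers the rank by one, until it becomes constant. These are the transforms Laumon uses to construct automorphic sheaves \cite{La1}; we apply them after microlocalising along $\Lambda$. We follow the singular support through them by regluing bundles at a point of $C$, in the spirit of Nadler and Yun \cite{NY}.

\subsection{What we do not prove}
We do not solve the multiplicity problem for all components. We say nothing about other Jordan types, nor about hooks with $k<n$ whose type jumps at finitely many points of $C$, and we do not claim that the Theorems remain true for them. Nor have we evaluated the Euler characteristics of Theorem \ref{mult} in closed form for general $n$. In Section \ref{calc} we evaluate them in rank 3 and genus 2 as a check.

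\subsection{Notation}
Sheaves have complex coefficients and are constructible in the analytic topology. The vanishing cycle functor is normalised so that, at a point where $\psi=0$, the stalk of $\Phi_\psi(\C)$ has Euler characteristic $1-e(\text{Milnor fibre})$.

Our stacks are increasing unions of quotient stacks of finite type. A complex on one of them is a compatible system of equivariant complexes. Singular supports are computed on smooth charts, and we often suppress pullback to a chart. For $\Bun$ we use the charts $U$ parametrising bundles in a bounded open family with a trivialisation along a large divisor $D$. Then $T^*_EU=H^0(\End E\otimes K(D))$.

Our reference for microlocal sheaf theory is \cite{KS}. A complex on a space with a $\C^*$ action is \emph{monodromic} if its cohomology sheaves are locally constant along orbits. Such a complex has a canonical monodromy automorphism and splits into its generalised eigenspaces \cite{Ve}.

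\section{Microlocalisation along a component}\label{micro}
In this Section $\Lambda$ is any component of $\cN$ other than the zero section.

\subsection{Flags}
Let $\cP$ be the stack of flags of subsheaves $0=E_0\subset\cdots\subset E_l=E$ of fixed ranks and degrees, with $E\in\Bun$. There are maps
$$
p\colon\cP\To\Bun,\qquad q\colon\cP\To\Pic(C)^l.
$$
The first is projective. The second takes the determinants of the $E_i/E_{i-1}$. We regard $\omega=(\omega_1,\ldots,\omega_l)\in H^0(K)^l$ as an invariant 1-form on $\Pic(C)^l$. The following is standard; cf.\ \cite{La2}.

\begin{lem}\label{covec}
The stack $\cP$ is smooth, of dimension
$$
\dim\Bun\ +\ \sum_{i<j}\chi(E_i/E_{i-1},E_j/E_{j-1}).
$$
The closed substack $\{p^*\phi=q^*\omega\}$ of $\cP\times_{\Bun}\Higgs$ is defined by the conditions
\begin{equation}\label{adapted}
(\phi-\omega_i)E_i\ \subset\ E_{i-1}\otimes K\quad\text{for all }i.
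\end{equation}
\end{lem}

\begin{proof}
The deformation theory of the chain $E_\bullet$ gives an exact sequence
$$
T_{E_\bullet}\cP\To\bigoplus_i\Ext^1(E_i,E_i)\To\bigoplus_i\Ext^1(E_i,E_{i+1}),
$$
and the cokernel of the last map is an obstruction space. This cokernel is zero because each restriction $\Ext^1(E_{i+1},E_{i+1})\to\Ext^1(E_i,E_{i+1})$ is onto. The dimension follows from Riemann--Roch.

The covector $p^*\phi-q^*\omega$ factors through the middle term. Its components are $\phi-\omega_l$ on $E_l$, and the scalars $\omega_{i+1}-\omega_i$ on $E_i$ for $i<l$. By Serre duality it vanishes if and only if there are maps $\rho_i\colon E_{i+1}\to E_i\otimes K$ with
$$
\rho_{l-1}=\phi-\omega_l,\qquad\rho_{i-1}=\rho_i|_{E_i}+\omega_{i+1}-\omega_i,\qquad\rho_0=0.
$$
These equations force $\rho_{i-1}=(\phi-\omega_i)|_{E_i}$, so they amount to \eqref{adapted}. Relative Serre duality gives the same argument over any base.
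\end{proof}

\subsection{Cells}
Let $\Lambda^\circ\subset\cN$ be the locus where the bundles $\ker\phi^j$ have the same ranks and degrees as at the general point of $\Lambda$. Bozec \cite[Section 2]{Bo} shows that these \emph{cells} are irreducible and that their closures are exactly the components of $\cN$.

Take $\cP$ to be the stack of flags with these ranks and degrees, so that $\dim\cP=\dim\Bun+f(\Lambda)$. Let $\cS\subset\cP\times_{\Bun}\Higgs$ be the substack $\{p^*\phi=0\}$.

\begin{lem}\label{cell}
Over a neighbourhood of $\Lambda^\circ$ the map $\cS\to\Higgs$ is a closed embedding with smooth image $\Lambda^\circ$.
\end{lem}

\begin{proof}
Fix $(E,\phi)\in\Lambda^\circ$. By Lemma \ref{covec} a flag in $\cS$ over it has $E_j\subset\ker\phi^j$. Ranks and degrees agree, so this is an equality, and the same holds for first order deformations of the flag. So the fibre of the projective map $\cS\to\Higgs$ is a reduced point, and the map is a closed embedding nearby. The condition $E_j=\ker\phi^j$ is open on $\cS$, so the image is $\Lambda^\circ$.

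Let $\mathfrak u\subset\mathfrak p\subset\End E$ be the endomorphisms which lower, respectively preserve, the flag. Deformations in $\cS$ are governed by the complex
\begin{equation}\label{defcx}
[\,\cdot\,,\phi]\colon\ \mathfrak p\To\mathfrak u\otimes K.
\end{equation}
At the general point of $C$ its kernel is the whole centraliser of $\phi$. This has dimension $\sum_j(\operatorname{rank}G_j)^2=\operatorname{rank}\mathfrak p-\operatorname{rank}\mathfrak u$. So the cokernel is torsion, the second hypercohomology of \eqref{defcx} vanishes, and $\cS$ is smooth.
\end{proof}

\subsection{The sheaf $\cM$}
Put $\cG:=Rp_*\C_\cP$. Its singular support lies in the image of $\cS$ \cite[Proposition 5.4.4]{KS}, so near $\Lambda^\circ$ it lies in $\Lambda^\circ$. Given $\cF$ with $\sing(\cF)\subset\cN$, we define
\begin{equation}\label{Mdef}
\cM\ :=\ \muhom(\cG,\cF)\big|_{\Lambda^\circ}.
\end{equation}
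The functor $\muhom$ commutes with smooth pullback, so $\cM$ is a complex on the stack $\Lambda^\circ$. It is monodromic for the action $(E,\phi)\mapsto(E,t\phi)$.

By \cite[Corollary 6.4.3]{KS}, the singular support of $\muhom(\cG,\cF)$ lies in the Whitney normal cone of $\sing(\cF)$ along $\sing(\cG)$. Let $\Omega$ be the symplectic form of $T^*U$. In local coordinates, the estimate says that every covector in $\sing(\cM)$ is the restriction to $\Lambda^\circ$ of $\pm\Omega(w,\,\cdot\,)$, where
\begin{equation}\label{cone}
w\ =\ \lim_{j\to\infty}r_j(a_j-b_j),\qquad a_j\in\cN,\quad b_j\in\Lambda^\circ,\quad r_j>0,
\end{equation}
and $a_j,\,b_j$ both tend to the base point of the covector.

Call a point of $\Lambda^\circ$ \emph{general} if it lies on no other component of $\cN$, and if near it $\Lambda$ is the conormal bundle of a submanifold $Y\subset U$. Since $\Lambda$ is a conic Lagrangian, the general points contain a dense $\C^*$-invariant Zariski open set.

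\begin{lem}\label{reduce}
Suppose the monodromy of $\cM$ is unipotent on a nonempty open subset of $\Lambda^\circ$. Then the conclusion of Theorem \ref{mono} holds for $\Lambda$ and $\cF$.
\end{lem}

\begin{proof}
Away from the other components of $\cN$, the estimate \eqref{cone} shows that $\cM$ is locally constant. So its monodromy is unipotent at every general point $(x,\phi)$. Let $\psi$ be a test function there.

By Lemma \ref{cell} the critical scheme of $\psi\circ p$ near $p^{-1}(x)$ is the intersection of $\Lambda^\circ$ with the graph of $d\psi$. This is a reduced point. So we have a Morse singularity in $\dim U+f(\Lambda)$ variables. By proper base change $\Phi_\psi(\cG)_x$ is one dimensional, with monodromy $(-1)^{\dim U+f(\Lambda)}$.

Let $H=\{\psi=0\}$. Then $\Phi_\psi(\cF)_x$, with its monodromy, is the restriction of $\muhom(\C_H,\cF)$ to the orbit $\C^*\!\cdot d\psi_x$ \cite[Section 8.6]{KS}. Consider the composition map
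$$
\muhom(\C_H,\cG)\otimes\muhom(\cG,\cF)\To\muhom(\C_H,\cF).
$$
At any point of the orbit, $\cF$ and $\cG$ are microlocally isomorphic to constant complexes on $Y$ \cite[Proposition 6.6.1]{KS}, the second of rank one. So the map is an isomorphism along the orbit, and the monodromies multiply.
\end{proof}

\subsection{Regular components}\label{regular}
We can now dispose of case (R). Here $\Lambda^\circ$ contains stable chains of line bundles $G_n\to G_{n-1}\otimes K\to\cdots$, fixed by $\C^*$, for which the composition of all the maps has simple zeros. By \cite[Theorem 1.2]{HH} such a chain is very stable: the only nilpotent point of its upward flow is the chain itself.

It follows that the chain lies on no other component of $\cN$. To see this, linearise the $\C^*$ action on the stable moduli space near the chain as $T^+\oplus T^0\oplus T^-$. Suppose there were nilpotent points tending to the origin with nonzero $T^+$ components. We could rescale each until this component had a fixed small norm, and a limit would be a nonzero nilpotent point of $T^+$. So locally $\cN$ lies in $T^0\oplus T^-$, which is smooth and Lagrangian.

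By \eqref{cone}, $\cM$ is locally constant near the chain. The orbit of the chain is a constant family, so the monodromy there is trivial. Lemma \ref{reduce} now proves Theorem \ref{mono} in case (R).

\section{A vanishing theorem}\label{vansec}

\subsection{Null covectors}
Let $W$ be a vector space, and let $s\in W$ and $u\in W^*$ be nonzero. Set
$$
\h(s,u)\ :=\ \{\xi\in\End W\colon\ \xi s=0,\ u\xi=0\}\ =\ \Hom(W/s,\ker u).
$$
Any linear functional on $\h(s,u)$ can be written as $\xi\mapsto\tr(\xi B)$. The matrix $B\in\End W$ is unique up to elements of $s\otimes W^*+W\otimes u$.

\begin{defn}
The functional is \emph{null} if $uB^js=0$ for all $j\ge0$. Equivalently, some $B$-invariant subspace contains $s$ and lies in $\ker u$.
\end{defn}

The first description shows that this is a closed condition. The second shows that it does not depend on the choice of $B$.

Now fix line bundles $A,J$ on $C$. Consider a vector bundle $M$ with maps
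\begin{equation}\label{triple}
A\xrightarrow{\ s\ }M\xrightarrow{\ u\ }J,
\end{equation}
neither of which vanishes at a point $c\in C$. Choose a coordinate $z$ at $c$ and trivialise $A,J,K$ there. Any $\xi\in\h(s(c),u(c))$ extends to a local endomorphism $\xi(z)$ of $M$ with $\xi s=0=u\xi$. Regluing $M$ around $c$ by $1+\epsilon\,\xi(z)/z$ defines a first order deformation $\tau_\xi$ of \eqref{triple}. We say that a covector $\alpha$ on a moduli stack of such triples is \emph{null at $c$} if $\xi\mapsto\alpha(\tau_\xi)$ is null.

Let $\cX(A,J)$ be the stack of triples \eqref{triple}, with $M$ of a given rank and degree, such that
$$
s\text{ and }u\text{ vanish nowhere,}\qquad us=0.
$$
All such triples are locally isomorphic on $C$. So $\cX(A,J)$ is smooth, with tangent space $H^1(\h)$, where $\h=\mathcal Hom(M/A,\ker u)$. A covector is a section $\alpha\in H^0(\h^*\otimes K)$, and the functional $\xi\mapsto\alpha(\tau_\xi)$ is its value at $c$. So if $\alpha$ is null at a general point of $C$ then it is null everywhere. We then call it \emph{null}.

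\begin{thm}\label{vanish}
Let $\cH$ be a complex on $\cX(A,J)$ such that
\begin{enumerate}
\item[(i)] along each loop $(M,ts,u)$, $t\in\C^*$, the cohomology sheaves of $\cH$ are local systems whose monodromy has no eigenvalue $1$, and
\item[(ii)] every covector in $\sing(\cH)$ is null.
\end{enumerate}
Then $\cH=0$.
\end{thm}

We use induction on the rank $r$ of $M$, for all $A,J$ and all degrees at once. When $r=1$ the stack is empty. The rest of this Section is the induction step.

\subsection{Fourier transform}
Let $\cC$ be the smooth stack of surjections $u\colon M'\to J$ from bundles of rank $r-1$. Taking $M'=M/A$ maps $\cX(A,J)$ to $\cC$.

Restrict to a bounded open substack of $\cC$. Choose an effective divisor $D$ so large that $\Hom(M',A(-D))=0$ on it. We get dual vector bundles
$$
\cV=\Ext^1(M',A(-D)),\qquad\cV^*=\Hom(A(-D)\otimes K^{-1},M')
$$
over it. Pushing out extensions along $A(-D)\subset A$ gives a smooth surjection from $\cV$ to the corresponding part of $\cX(A,J)$. It takes scaling by $t$ to $s\mapsto t^{-1}s$. So by (i) the pullback of $\cH$ to $\cV$ is monodromic.

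Let $\widehat\cH$ be its Fourier--Sato transform on $\cV^*$. We use three standard facts \cite{Br}, \cite[Section 3.7, Theorem 5.5.5]{KS}.
\begin{itemize}
\item The transform is an equivalence and preserves monodromy up to inversion. So $\widehat\cH$ has no eigenvalue $1$, and it is enough to prove that $\widehat\cH=0$.
\item Up to shift, it takes pullback along a linear surjection to pushforward along the dual injection.
\item In a local trivialisation, with $y$ a coordinate on the base,
\begin{equation}\label{legendre}
\qquad(y,v;\eta,b)\in\sing(\cH)\quad\iff\quad(y,b;\eta,-v)\in\sing(\widehat\cH).
\end{equation}
\end{itemize}
Call the two covectors in \eqref{legendre} $\alpha$ and $\widehat\alpha$. On tangent vectors with the same projection $\dot y$ to the base they satisfy
\begin{equation}\label{pairing}
\alpha(\dot y,\dot v)-\widehat\alpha(\dot y,\dot b)\ =\ \langle\dot v,b\rangle+\langle v,\dot b\rangle.
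\end{equation}
The right hand side is the derivative of the pairing $\langle v,b\rangle$, so \eqref{pairing} does not depend on the trivialisation.

\begin{lem}\label{transfer}
Let $\widehat\alpha\in\sing(\widehat\cH)$ be a covector at $(M',b,u)$. If $c\notin D$ and $b(c)\ne0$, then $\widehat\alpha$ is null at $c$.
\end{lem}

\begin{proof}
Let $\alpha$ be the covector corresponding to $\widehat\alpha$ under \eqref{legendre}. It is pulled back from a null covector at a point $(M,s,u)$ of $\cX(A,J)$. Represent its value at $c$ by $B\in\End M_c$, and write $\pr\colon M\to M'$ for the projection.

By \eqref{legendre}, $b$ is the restriction of $\alpha$ to the fibre of $\cV$. Testing this on the endomorphisms $\xi\in\Hom(M'_c,A_c)\subset\h_c$ shows that
$$
b(c)\ =\ \pr(Bs).
$$
This is nonzero, so near $c$ we can choose a splitting $\iota\colon M'\to M$ with $\iota b(c)=Bs$.

Let $\xi'$ be a local endomorphism of $M'$ with $\xi'b=0=u\xi'$, and set $\xi=\iota\,\xi'\pr$. The regluings $\tau_\xi$ and $\tau_{\xi'}$ are tangent vectors to $\cV$ and $\cV^*$ with the same projection to $\cC$. The number $\langle v,b\rangle\in H^1(K)$ is the class of the rank 2 extension obtained by pulling $v$ back along $b$. Near $c$ this extension is spanned by $s$ and $\iota b$, both of which are killed by $\xi$. So regluing does not change it, and \eqref{pairing} gives
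$$
\widehat\alpha(\tau_{\xi'})\ =\ \alpha(\tau_\xi)\ =\ \tr(\xi B)\ =\ \tr(\xi'B'),\qquad B':=\pr B\,\iota.
$$

Finally choose a $B$-invariant subspace $W\subset\ker u(c)$ containing $s$. Since it contains $s$ we have $\iota\pr(W)\subset W$. So $\pr(W)$ is $B'$-invariant. It contains $b(c)$ and is killed by $u$.
\end{proof}

\subsection{Restriction to strata}\label{strata}
We now show that the stalk of $\widehat\cH$ vanishes at every point $(M',b,u)$ of $\cV^*$.

If $b=0$ then the point is fixed by scaling. The stalk vanishes because there is no eigenvalue $1$.

If $ub\ne0$ then no covector at this point is null at a general $c\in C$. By Lemma \ref{transfer} the point is not in the support of $\widehat\cH$.

In the remaining case $b$ factors as
$$
A(-D)\otimes K^{-1}\xrightarrow{\ \zeta\ }A'\xrightarrow{\ s'\ }M',
$$
where $A'$ is a line bundle, $s'$ vanishes nowhere, and $us'=0$. We \emph{fix} $A'$ and $\zeta$. Then $(M',s',u)\mapsto(M',s'\zeta,u)$ is a locally closed embedding $i$ of an open part of $\cX(A',J)$ into $\cV^*$. Put
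$$
\cH'\ :=\ i^*\widehat\cH.
$$
Enlarging $D$ changes $\cH'$ only by a shift, by the second fact above. So by exhausting $\cC$ we define $\cH'$ on all of $\cX(A',J)$. It satisfies (i), because scaling $s'$ scales $b$.

To check (ii), work in local coordinates on a smooth chart of $\cV^*$. Let $\alpha'\in\sing(\cH')$ be a covector at a point $y$ of the stratum. By \cite[Corollary 6.4.4, Remark 6.2.8]{KS} there are covectors $(x_j,\alpha_j)\in\sing(\widehat\cH)$ and points $y_j$ of the stratum with
\begin{equation}\label{sharp}
x_j,\,y_j\to y,\qquad(di_{y_j})^*\alpha_j\to\alpha',\qquad|x_j-y_j|\,|\alpha_j|\to0.
\end{equation}
Fix any $c\notin D$ with $\zeta(c)\ne0$. Near $y$ we have $b(c)\ne0$, so the spaces $\h(b(c),u(c))$ form a vector bundle. A local section $\xi'$ of it gives a family of deformations $\tau_{\xi'}$, which we lift to a vector field $\tau$ on the chart. Regluing at $c$ changes neither the zeros of $b$ nor the composition $ub$, so $\tau$ is tangent to the stratum. Therefore \eqref{sharp} gives
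$$
\alpha_j\big(\tau(x_j)\big)\ =\ \alpha_j\big(\tau(y_j)\big)+O\big(|x_j-y_j|\,|\alpha_j|\big)\ \To\ \alpha'\big(\tau(y)\big).
$$
Each $\alpha_j$ is null at $c$ by Lemma \ref{transfer}, and this is a closed condition. So $\alpha'$ is null at $c$. Since $c$ was general, $\alpha'$ is null.

Thus $\cH'=0$ by induction. We have shown that all stalks of $\widehat\cH$ vanish, which proves Theorem \ref{vanish}.\hfill$\square$

\section{Hook components}\label{hooks}
Fix a component $\Lambda$ of type (H), and shrink $\Lambda^\circ$ to the open set where $\phi$ has type $(k,1^{n-k})$ everywhere. Then \eqref{defcx} is surjective. Its kernel is the bundle $\z\subset\End E$ of centralisers of $\phi$, so the tangent space of $\Lambda^\circ$ is $H^1(\z)$.

\subsection{A slice}
Take any point of $\Lambda^\circ$ and let $I\subset E$ be the line subbundle such that $\phi^{k-1}$ has image $I\otimes K^{k-1}$. Then $G_j\cong I\otimes K^{j-1}$ for $2\le j\le k$. We fix this line bundle $I$ and put $\cX:=\cX(I,I\otimes K^{k-1})$, in rank $n-k+2$.

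To $(M,s,u)\in\cX$ we associate the Higgs bundle
\begin{equation}\label{gamma}
\gamma(M,s,u)\ :=\ M\ \oplus\ \bigoplus_{j=1}^{k-2}I\otimes K^j.
\end{equation}
Its Higgs field is given by the $k-1$ arrows in the chain
$$
M\xrightarrow{\ u\ }I\otimes K^{k-2}\xrightarrow{\ 1\ }\cdots\xrightarrow{\ 1\ }I\otimes K\xrightarrow{\ s\ }M,
$$
each twisted by $K$. When $k=2$ this means $\phi=su$. Choosing the degree of $M$ to make the total degree $d$, we get a map $\gamma\colon\cX\to\Lambda^\circ$.\footnote{For $k<n$ the construction works for any degrees of $I$ and $M$. Taking $k=2<n$, we see that every cell of rank one Higgs fields contains points of constant Jordan type, so its closure is of type (H).}

Conjugating by $t^{j+1-k}$ on the summand $I\otimes K^j$ gives an isomorphism of families over $\C^*$,
\begin{equation}\label{loop}
t\cdot\gamma(M,s,u)\ \cong\ \gamma(M,t^{k-1}s,u).
\end{equation}

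The remaining directions in $\Lambda^\circ$ come from the spectral construction. Since $\phi^k=0$, each point of $\Lambda^\circ$ is a sheaf on the thickened zero section $kC\subset T^*C$. We can tensor it with line bundles on $kC$. Writing $\Pic^0(kC)$ for the identity component of the Picard stack, we get
$$
a\colon\Pic^0(kC)\times\cX\To\Lambda^\circ,\qquad(\cL,x)\longmapsto\cL\otimes\gamma(x).
$$

\begin{lem}\label{smooth}
The map $a$ is smooth.
\end{lem}

\begin{proof}
Its derivative is the map $H^1(\cO_{kC})\oplus H^1(\h)\to H^1(\z)$. Here $\cO_{kC}$ acts by polynomials in $\phi$, and $\h$ acts on the first summand of \eqref{gamma}. The ranks of $\h$ and $\z$ are $(n-k+1)^2$ and $(n-k+1)^2+k-1$. The powers $1,\phi,\ldots,\phi^{k-2}$ are linearly independent modulo $\h$ at every point: apply them to $I\otimes K^{k-2}$, which $\h$ kills. (For $k=2$ apply them to $s$.) So $\cO_{kC}\oplus\h\to\z$ is onto, and therefore so is the map on $H^1$.
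\end{proof}

\subsection{The singular support of $\cM$}
Nilpotency enters through the following piece of linear algebra.

\begin{lem}\label{linalg}
Let $\nu_j\to\nu$ be $n\times n$ matrices, all of Jordan type $(k,1^{n-k})$. Let $a_j\to\nu$ be nilpotent matrices, and suppose $r_j(a_j-\nu_j)\to B$ for some $r_j>0$. Then
\begin{enumerate}
\item[(a)] $\tr(\nu^iB)=0$ for all $i\ge0$, and
\item[(b)] for every $y\in\C$, the map $\ker\nu\to\coker\nu$ induced by $y-B$ is singular.
\end{enumerate}
\end{lem}

\begin{proof}
Both statements hold if $B=0$, because $k\ge2$. So we may assume $r_j\to\infty$. Conjugating by matrices tending to the identity, we may also assume $\nu_j=\nu$.

Statement (a) is the derivative of $\tr(a_j^{i+1})=0$. For (b), write $r_ja_j=r_j\nu+B_j$ with $B_j\to B$. This matrix is nilpotent, so
$$
\det(y-B_j-r_j\nu)\ =\ y^n.
$$
Divide by $r_j^{k-1}$ and let $j\to\infty$. The right hand side tends to zero. Since $\nu$ has rank $k-1$, the left hand side tends to a nonzero constant times the determinant of the map in (b).
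\end{proof}

\begin{prop}\label{ssM}
Let $\alpha\in H^0(\z^*\otimes K)$ be a covector in $\sing(\cM)$. Then $\alpha$ vanishes on $\cO_{kC}\subset\z$. If it is based at a point of $\gamma(\cX)$ then $\gamma^*\alpha$ is null.
\end{prop}

\begin{proof}
On a chart $U$ write $\alpha=\pm\Omega(w,\,\cdot\,)$ as in \eqref{cone}. Pick $c\in C$ away from the divisor defining $U$. Trivialising $K_c$ and the universal bundle along $U\times\{c\}$, evaluation at $c$ is a holomorphic map from an open set of $T^*U$ to $n\times n$ matrices. Let $B$ be the image of $w$ under its derivative. Evaluating \eqref{cone} at $c$ shows that Lemma \ref{linalg} applies to $B$ and $\nu=\phi(c)$.

Let $\xi$ be a local section of $\z$. Regluing by $1+\epsilon\,\xi/z$ gives a tangent vector to $\Lambda^\circ$ along which $\phi$ does not change. The form $\Omega$ is the Serre duality pairing \cite{BR}, so it pairs this vector with $w$ to give $\pm\tr(\xi(c)B)$. That is, $\alpha(c)$ is the restriction to $\z_c$ of $\pm\tr(\,\cdot\,B)$. By (a) it vanishes on polynomials in $\phi$, proving the first claim.

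At the point $\gamma(M,s,u)$, the functional $\gamma^*\alpha(c)$ on $\h_c$ is represented, up to sign, by the block $B_M\in\End M_c$ of $B$. We have $\ker\nu=\ker u$ and $\coker\nu=M_c/s$. So (b) says there is a nonzero $x\in\ker u$ such that $(y-B_M)x$ is a multiple of $s$. For $|y|\gg0$ this gives
$$
0\ =\ u(y-B_M)^{-1}s\ =\ \sum_{j\ge0}y^{-j-1}\,uB_M^j\,s.
$$
Thus $\gamma^*\alpha$ is null at the general point $c$.
\end{proof}

\subsection{Proof of Theorem \ref{mono}}
Case (R) was done in Section \ref{regular}. In case (H), let $\cM'$ be the sum of the generalised eigenspaces of $\cM$ with eigenvalue different from $1$. It is a direct summand, so $\sing(\cM')\subset\sing(\cM)$.

By Lemma \ref{smooth} and Proposition \ref{ssM}, the covectors in $\sing(a^*\cM')$ vanish on the $\Pic^0(kC)$ factor. So $a^*\cM'$ is locally constant along this factor, and its restriction to $\{\cO\}\times\cX$ is non-characteristic \cite[Section 5.4]{KS}. This restriction is $\cH:=\gamma^*\cM'$. By Proposition \ref{ssM} again, it satisfies condition (ii) of Theorem \ref{vanish}.

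Now restrict a cohomology sheaf of $\cH$ to a loop $(M,ts,u)$. By \eqref{loop}, its pullback under $t\mapsto t^{k-1}$ is a local system with no eigenvalue $1$. The same is then true before pulling back, which is condition (i).

Therefore $\cH=0$. Since $\Pic^0(kC)$ is connected, $a^*\cM'=0$. So $\cM'$ vanishes on the image of $a$, which is open and nonempty. Lemma \ref{reduce} finishes the proof.\hfill$\square$

\subsection{Proof of Corollary \ref{wobbly}}
A component $\Delta$ of the wobbly divisor is dominated by a component $\Lambda$ of $\cN$ other than the zero section. Being a conic Lagrangian, $\Lambda$ is the conormal variety of $\Delta$. When $n=3$ its general Higgs field has rank 1 or 2, so it is of type (H) or (R).

Near a general point of $\Delta$, choose coordinates $(w,z_1,\ldots,z_{\dim U-1})$ on $U$ with $\Delta=\{w=0\}$. Here $\cN$ is just the union of the zero section and $\Lambda$, so $\cF$ is pulled back from the $w$-disc. Take the test function $\psi=w+\sum z_i^2$. By the Thom--Sebastiani theorem, the monodromy on $\Phi_\psi(\cF)$ is $(-1)^{\dim U-1}$ times that on $\Phi_w(\cF)$. So by Theorem \ref{mono} the only eigenvalue on $\Phi_w(\cF)$ is $(-1)^{f(\Lambda)+1}$.

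Nearby and vanishing cycles have the same generalised eigenspaces for eigenvalues other than $1$, and $T-1$ factors through the vanishing cycles. Finally, the dimension of $\Phi_w(\cF)$ is the multiplicity of $\Lambda$ in the characteristic cycle. The Corollary follows.\hfill$\square$

\section{Multiplicities}\label{multsec}
For now let $\Lambda$ be any component other than the zero section. Fix a general point $(x,\phi)$ of it in a chart, corresponding to a Higgs bundle $(E,\phi)$, and a test function $\psi$.

Let $p\colon\cB_\bd\to U$ be the space of complete flags of subsheaves whose graded pieces have degrees $\bd$, where $\sum d_i=d$. By Lemma \ref{covec} it is smooth, of dimension
\begin{equation}\label{parity}
\dim U+\sum_{i<j}(d_j-d_i+1-g)\ \equiv\ \dim U+(n-1)d+\tbinom n2(g-1)\pmod2.
\end{equation}

Choose a closed ball $\mathbb B\subset U$ around $x$ over which the graph of $d\psi$ meets $\cN$ only at $(x,\phi)$. By Lemma \ref{covec}, the zero locus of $p^*d\psi$ over $\mathbb B$ is the compact set $\Fl_\bd(E,\phi)\subset p^{-1}(x)$. Let $\mu_\bd\in\Z$ be the degree of the Euler class of $T^*\cB_\bd$ localised by this 1-form. It is the Euler characteristic of $\Fl_\bd(E,\phi)$ weighted by the Milnor number function \cite{PP}, \cite[Section 1.2, Theorem 4.18]{Be}. So by proper base change,
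\begin{equation}\label{milnor}
\mu_\bd\ =\ (-1)^{\dim\cB_\bd}\,\chi\big(\Phi_\psi(Rp_*\C_{\cB_\bd})_x\big).
\end{equation}

\subsection{Deforming the spectral curve}

\begin{prop}\label{sum}
The $\mu_\bd$ are nonnegative, and $m(\Lambda)=\sum_\bd\mu_\bd$.
\end{prop}

\begin{proof}
First we recall why the Hitchin map \eqref{hitchin} is flat; cf.\ \cite{Gi}. The pullback of $\Higgs$ to $U$ is cut out of $T^*U$ by the vanishing of the polar part of the Higgs field. By the residue theorem this is $\dim U-\dim\Bun-1$ equations. The Hitchin base has dimension $\dim\Bun+1$. The zero fibre has dimension $\dim U$, so by scaling no fibre is larger. Thus we have a complete intersection with equidimensional fibres, and flatness follows.

Fix general 1-forms $\omega_1,\ldots,\omega_n$. Since $|K|$ has no base points, for $t\ne0$ the graphs of the $t\omega_i$ form a nodal curve $\Sigma_t\subset T^*C$. Let $\cN_t\subset T^*U$ be the Hitchin fibre over $\prod_i(y-t\omega_i)$. It parametrises rank 1 torsion-free sheaves on $\Sigma_t$, with level structure on their pushforward to $C$. The line bundles form a smooth open subset. Its complement has smaller dimension, as it consists of line bundles on partial normalisations of $\Sigma_t$.

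Take $t\ne0$ small, and let $\psi'$ be $\psi$ plus a small general linear function. The graph $\Gamma$ of $d\psi'$ misses $\cN_t$ over $\partial\mathbb B$, and the same holds throughout the deformation from $(0,\psi)$ to $(t,\psi')$. Over $\mathbb B$ it meets $\cN_t$ transversally and only in line bundles, by Sard's theorem. By flatness and conservation of number, there are exactly $m(\Lambda)$ points of intersection.

Now consider the 1-form $\beta=p^*d\psi'-t\,q^*\omega$ on $\cB_\bd$. By Lemma \ref{covec}, a zero of $\beta$ is a point $(E',\phi')$ of $\Gamma$ together with a flag such that
\begin{equation}\label{twisted}
(\phi'-t\omega_i)E'_i\ \subset\ E'_{i-1}\otimes K.
\end{equation}
This forces $(E',\phi')\in\cN_t$, also in families. So no zeros cross $p^{-1}(\partial\mathbb B)$ during the deformation, and we may use $\beta$ to compute $\mu_\bd$. Suppressing powers of $K$, \eqref{twisted} implies
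$$
\operatorname{im}\prod_{j>i}(\phi'-t\omega_j)\ \subset\ E'_i\ \subset\ \ker\prod_{j\le i}(\phi'-t\omega_j).
$$
For any family of line bundles on $\Sigma_t$ the outer terms are equal, and they define a flag satisfying \eqref{twisted}. So the disjoint union over $\bd$ of the zero schemes of $\beta$ is isomorphic to $\Gamma\cap\cN_t$. This consists of $m(\Lambda)$ reduced points, of which $\mu_\bd$ lie in $\cB_\bd$.
\end{proof}

\subsection{Proof of Theorem \ref{mult}}
By A'Campo's theorem \cite{AC}, the monodromy of the Milnor fibre of $\psi\circ p$ has Lefschetz number $0$ at every critical point. So on each stalk of $\Phi_{\psi\circ p}(\C)$ along $\Fl_\bd(E,\phi)$, the alternating sum of the traces of monodromy is $1$. Adding up over a stratification, the alternating sum of its traces on
$$
R\Gamma\big(\Fl_\bd(E,\phi),\,\Phi_{\psi\circ p}(\C)\big)\ =\ \Phi_\psi(Rp_*\C_{\cB_\bd})_x
$$
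is $e(\Fl_\bd(E,\phi))$.

The complex $Rp_*\C_{\cB_\bd}$ is pulled back from $\Bun$, and has singular support in $\cN$ by Lemma \ref{covec}. So if $\Lambda$ is of type (H) or (R), Theorem \ref{mono} says that all the eigenvalues equal $(-1)^{\dim U+f(\Lambda)}$. By \eqref{milnor} and \eqref{parity},
$$
e\big(\Fl_\bd(E,\phi)\big)\ =\ (-1)^{\dim U+f(\Lambda)+\dim\cB_\bd}\,\mu_\bd\ =\ \sigma\mu_\bd.
$$
The Theorem now follows from Proposition \ref{sum}.\hfill$\square$

\section{Calculations in rank 3}\label{calc}
We finish by testing the formula on the first wobbly components, with $n=3$ and $k=2$. So $E$ has a filtration $I\subset\ker\phi\subset E$ whose graded pieces are line bundles
$$
I,\qquad V,\qquad J=I\otimes K.
$$
Set $P=V\otimes I^{-1}\otimes K$ and $P'=J\otimes V^{-1}\otimes K$. By Serre duality the extensions $\ker\phi$ and $E/I$ define linear functionals $\ell$ on $H^0(P)$ and $\ell'$ on $H^0(P')$. At a general point of $\Lambda$ all of $P,\ell,\ell'$ are general. Define
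$$
t(P)\ :=\ \sum e\big\{(D_1,D_2,D_3)\colon\ D_1+D_2+D_3\in|P|\setminus\{\ell=0\}\big\},
$$
summing over the degrees of the effective divisors $D_i$. Define $t(P')$ similarly.

\subsection{The flags}
A flag \eqref{flags} has $I\subset E_2$, and there are three possibilities.
\begin{itemize}
\item $E_2/I=V(-D_3)$ and $E_1\subset I$. These flags form products of two symmetric powers of $C$. They contribute zero in total, because $\sum_ie(\Sym^iC)x^i=(1-x)^{2g-2}$ vanishes at $x=1$.
\item $E_2/I=V(-D_3)$ and $E_1$ is a lift of $V(-D_2-D_3)$ to $\ker\phi$. The lifts form an affine space if $\ell$ vanishes on $H^0(P(-D_2-D_3))$, and otherwise there are none. So their Euler characteristic is
$$
1-e\big(|P(-D_2-D_3)|\setminus\{\ell=0\}\big).
$$
Integrating over $D_2$ and $D_3$ gives $-t(P)$.
\item $E_2/I$ is a lift of $J(-D_2-D_3)$ to $E/I$, and $E_1=I(-D_2)$. In the same way these contribute $-t(P')$.
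\end{itemize}
Here $f(\Lambda)=\chi(\ker\phi,J)\equiv\deg P\pmod2$. So Theorem \ref{mult} gives
\begin{equation}\label{rank3}
m(\Lambda)\ =\ (-1)^{\deg P+g}\big(t(P)+t(P')\big).
\end{equation}

\subsection{Genus 2}
Now $\deg P+\deg P'=6$. A divisor $\sum a_ic_i$ is an ordered sum of three effective divisors in $\prod_i\binom{a_i+2}2$ ways.

If $\deg P=2$ then $|P|$ is one reduced divisor, so $t(P)=9$.

If $\deg P=3$ then $|P|$ is a pencil with 8 simple branch points. Removing a general point leaves an affine line, so $t(P)=27(1-8)+18\cdot8=-45$.

If $\deg P=4$ then $|P|$ is the dual plane of a quartic with one node. The dual curve has degree 10, with 18 cusps and 16 nodes. Remove a general line. The smooth locus of the dual curve then has Euler characteristic $-2-10-18-32=-62$, and the complement of the dual curve has Euler characteristic $1+62-18-16=29$. So
$$
t(P)\ =\ 81\cdot29-54\cdot62+30\cdot18+36\cdot16\ =\ 117.
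$$

By \eqref{rank3}, the components with $\deg P=3$, which have $d\equiv0\pmod3$, have multiplicity $90$. Those with $\deg P=4$, which have $d\equiv1\pmod3$, have multiplicity
$$
117+9\ =\ 126.
$$
This agrees with the value found by commutative algebra in \cite[Section 12.3]{CC}.

\end{document}
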